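# The Behme–Schnurr criterion for invariant laws, without Itô's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behme and Schnurr proved that if an Itô process with bounded, finely continuous differential characteristics has symbol $p$ and invariant law $\mu$, then $\int e^{i\xi'x}p(x,\xi)\,\mu(dx)=0$. We give a short proof from one Taylor inequality and the variance formula for martingales. It uses no Itô formula, no stochastic integral and no continuity of the characteristics. It also extends to characteristics that are only $\mu$-integrable.

## 1. Introduction

### Setting

Fix a cut-off function $\chi$ and put $h(y)=y\chi(y)$. We use only that $h$ is bounded and Borel, and that $h(y)=y$ near $0$. A prime denotes transposition.

As in [1], an *Itô process* is a strong Markov process $X$ in $\mathbb R^d$ which, under every $\mathbb P^x$, is a semimartingale with characteristics $\ell(X_s)\,ds$, $Q(X_s)\,ds$ and $N(X_s,dy)\,ds$. By the definition of characteristics [6, Definition II.2.6], this means that

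$$
X_t-x=B_t+M_t+J_t,\qquad B_t=\int_0^t\ell(X_s)\,ds,\qquad J_t=\sum_{s\le t}\bigl(\Delta X_s-h(\Delta X_s)\bigr),\tag{1}
$$

where

- $M$ is a local martingale with $M_0=0$, whose continuous martingale part has covariation $\int_0^tQ(X_s)\,ds$;
- the jump measure of $X$ has compensator $N(X_s,dy)\,ds$.

By the definition of the compensator, every Borel $g\ge0$ with $g(0)=0$ satisfies

$$
\mathbb E^x\sum_{s\le t}g(\Delta X_s)=\mathbb E^x\int_0^t\!\!\int g(y)\,N(X_s,dy)\,ds.\tag{2}
$$

The *differential characteristics* are $\ell$, $Q$ and $n=\int(1\wedge|y|^2)\,N(\cdot,dy)$. A Borel function $f$ is *finely continuous* if $f(X_t)\to f(x)$ as $t\downarrow0$, $\mathbb P^x$-a.s. for every $x$. A probability measure $\mu$ is *invariant* if $\int\mathbb P^x(X_t\in\cdot)\,\mu(dx)=\mu$ for all $t$. The process *has symbol* $p$ if, for all $x$ and $\xi$,

$$
\lambda_t(x,\xi):=\frac{1-\mathbb E^xe^{i\xi'(X_t-x)}}{t}\longrightarrow p(x,\xi)\qquad(t\downarrow0).\tag{3}
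$$

**Theorem 1.** *Let $X$ be an Itô process with bounded differential characteristics, symbol $p$ and invariant law $\mu$. Then, for all $\xi\in\mathbb R^d$,*

$$
\int_{\mathbb R^d}e^{i\xi'x}\,p(x,\xi)\,\mu(dx)=0.\tag{4}
$$

*For a given $\xi$, it suffices that the limit (3) exists for $\mu$-almost every $x$.*

The main theorem of Behme and Schnurr [1, Theorem 3.3], their criterion requiring no information on the domain of the generator, is the first assertion under the additional hypothesis that $\ell$, $Q$ and $n$ are finely continuous.

### Previous proofs

The proof in [1] rests on their Lemma 3.4, which computes the limit (3). It applies Itô's formula to $e^{i\xi'(X_t-x)}$ and inserts the canonical representation of $X$, which produces six terms. Two stochastic integrals are shown to be martingales, the jump terms are regrouped and compensated, and three limits are evaluated by fine continuity. The resulting formula shows that $\lambda_t$ is bounded, and dominated convergence finishes the proof. The same scheme is used for the Laplace symbol in [2]. The later papers [3, 7] study invariant measures through the generator acting on test functions.

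The shortest alternative known to me quotes Dynkin's formula for semimartingales ([6, Theorem II.2.42]; see also [8, Lemma A.1]). One integrates it against $\mu$, as is done for test functions in [7, Section 2], and then identifies the integrand with the limit (3). This shortens the text, but the quoted formula is proved by the same Itô computation.

### What is new

Both routes compute the symbol. The observation of this note is that the theorem needs only an upper bound on $|\lambda_t|$, and that such a bound can be read off the definition (1). This removes Itô's formula, the canonical representation, all stochastic integrals, the evaluation of limits and the hypothesis of fine continuity.

Beyond the definitions, we use one fact about martingales.

> **Variance formula** ([6, I.4.50 and I.4.52], or [9, Section II.6]). Let $m$ be a real local martingale with $m_0=0$, and let $[m]_t=\langle m^c\rangle_t+\sum_{s\le t}(\Delta m_s)^2$. If $\mathbb E[m]_t<\infty$, then $\mathbb E\,m_t=0$ and $\mathbb E\,m_t^2=\mathbb E[m]_t$.

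The earlier proofs depend on this fact too, since it underlies the stochastic integral.

Estimating drift, martingale part and large jumps separately is a standard device in limit theorems for semimartingales; see [5, Section 2.1]. The closing use of dominated convergence is taken from [1].

Section 2 is the complete proof. Section 3 extends it to unbounded characteristics. Section 4, on which the proof does not depend, discusses the existence and form of the symbol.

## 2. Proof of Theorem 1

Fix $\xi$ and put

$$
g(y)=\tfrac12\bigl(\xi'h(y)\bigr)^2+2\cdot\mathbf 1_{\{h(y)\ne y\}},\qquad
k(x)=|\xi'\ell(x)|+\tfrac12\,\xi'Q(x)\xi+\int g(y)\,N(x,dy).
$$

The function $g$ is bounded, and is $O(|y|^2)$ near $0$. Hence $k\le c\,(|\ell|+\|Q\|+n)$ for a constant $c=c(\xi,h)$.

**Lemma 2.** *For every Itô process, every $x$ and every $t>0$,*

$$
\bigl|\mathbb E^xe^{i\xi'(X_t-x)}-1\bigr|\le\mathbb E^x\int_0^tk(X_s)\,ds.
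$$

*Proof.* We may assume that the right side is finite. Let $b=\xi'B$, $m=\xi'M$ and $j=\xi'J$. The triangle inequality and Taylor's theorem give

$$
\begin{aligned}
\bigl|e^{i(b_t+m_t+j_t)}-1-im_t\bigr|
&\le|e^{ib_t}-1|+|e^{im_t}-1-im_t|+|e^{ij_t}-1|\\
&\le|b_t|+\tfrac12m_t^2+2\cdot\mathbf 1_{\{j_t\ne0\}}.
\end{aligned}\tag{5}
$$

Since $B$ is continuous, (1) gives $\Delta M=h(\Delta X)$. Therefore

$$
[m]_t=\int_0^t\xi'Q(X_s)\xi\,ds+\sum_{s\le t}\bigl(\xi'h(\Delta X_s)\bigr)^2 .
$$

This has finite mean by (2), so $\mathbb E^xm_t=0$ and $\mathbb E^xm_t^2=\mathbb E^x[m]_t$. Also, $j_t\neq0$ requires at least one $s\le t$ with $h(\Delta X_s)\ne\Delta X_s$. Taking expectations in (5) thus yields

$$
\bigl|\mathbb E^xe^{i\xi'(X_t-x)}-1\bigr|
\le\mathbb E^x\Bigl(\int_0^t\bigl(|\xi'\ell(X_s)|+\tfrac12\,\xi'Q(X_s)\xi\bigr)\,ds+\sum_{s\le t}g(\Delta X_s)\Bigr).
$$

By (2), the right side equals $\mathbb E^x\int_0^tk(X_s)\,ds$. ∎

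*Proof of Theorem 1.* By invariance, for every $t>0$,

$$
\int e^{i\xi'x}\lambda_t(x,\xi)\,\mu(dx)=\frac1t\int\bigl(e^{i\xi'x}-\mathbb E^xe^{i\xi'X_t}\bigr)\,\mu(dx)=0.\tag{6}
$$

By Lemma 2, $|\lambda_t(x,\xi)|\le\sup k<\infty$. Let $t\downarrow0$ in (6) and apply dominated convergence. ∎

## 3. Unbounded characteristics

The boundedness assumption is described in [2] as a serious restriction. Lemma 2 lets us replace it by integrability.

**Corollary 3.** *Theorem 1 remains true if boundedness of the differential characteristics is replaced by $\int(|\ell|+\|Q\|+n)\,d\mu<\infty$. The integral (4) then converges absolutely.*

*Proof.* Now $k\in L^1(\mu)$. For $R>0$ we have $k\le R+(k-R)^+$. Lemma 2, Tonelli's theorem and invariance give

$$
\int\bigl(|\lambda_t(x,\xi)|-R\bigr)^+\mu(dx)
\le\frac1t\int_0^t\!\!\int\mathbb E^x\bigl(k(X_s)-R\bigr)^+\mu(dx)\,ds
=\int(k-R)^+\,d\mu .
$$

The right side does not depend on $t$ and tends to $0$ as $R\to\infty$. So the functions $\lambda_t(\cdot,\xi)$ are uniformly integrable. By Vitali's theorem they converge to $p(\cdot,\xi)$ in $L^1(\mu)$, and we can again let $t\downarrow0$ in (6). ∎

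For example, if $\mu$ has a finite first moment, this allows a linearly growing drift with bounded $Q$ and $n$, as in [1, Proposition 3.6].

## 4. On the hypothesis that the symbol exists

Theorem 1, like [1, Theorem 3.3], concerns a process that has a symbol. We make three comments on this hypothesis.

### 4.1. It does not by itself imply the criterion

Let $X_t=x+t \bmod 1$ for $x\in[0,1)$, and $X_t=x$ for all other $x$. This Markov process has the symbol $p(x,\xi)=-i\xi\,\mathbf 1_{[0,1)}(x)$, which is bounded in $x$. The uniform law on $[0,1)$ is invariant. Yet the integral in (4) equals $1-e^{i\xi}$.

The process jumps at predictable times, so it is not an Itô process, and $\lambda_t$ is not uniformly bounded. The substance of Theorem 1 therefore lies in the bound of Lemma 2.

### 4.2. It does not follow from the other hypotheses

Lemma 3.4 of [1] asserts that if $\ell$, $Q$ and $n$ are bounded and finely continuous, then the symbol exists and equals

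$$
q(x,\xi)=-i\xi'\ell(x)+\tfrac12\,\xi'Q(x)\xi-\int w(y)\,N(x,dy),\qquad w(y)=e^{i\xi'y}-1-i\xi'h(y).
$$

Its proof uses fine continuity of $\int w(y)\,N(\cdot,dy)$, which does not follow from that of $n$. With the definitions read literally, the symbol can fail to exist.

To see this, take $d=1$ and $\chi=\mathbf 1_{[-1,1]}$. Let $v:\mathbb R\to[0,1]$ be Lipschitz, equal to $1$ on $[-\frac12,\frac12]$ and zero outside $(-1,1)$. Put $D=\bigcup_{r\ge0}(4^{-r}/2,\,4^{-r}]$, where $r$ runs over the integers, and let $a=2$ on $D$ and $a=4$ off $D$.

Let $X$ follow the flow $\dot x=v(x)$ and jump from $x$ to $x+a(x)$ at rate $v(x)$. After a jump it lies in $(1,\infty)$ and stays fixed. This is a piecewise deterministic process, hence strong Markov [4, Section 25]. It is an Itô process with

$$
\ell=n=v,\qquad Q=0,\qquad N(x,\cdot)=v(x)\,\delta_{a(x)}.
$$

Its differential characteristics are bounded and continuous, and $\delta_2$ is invariant. For $\xi=\pi/2$ and $t\le\frac12$, conditioning on the jump time gives

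$$
\begin{aligned}
\mathbb E^0e^{i\xi X_t}&=e^{(i\xi-1)t}+\int_0^te^{(i\xi-1)s}\bigl(1-2\cdot\mathbf 1_D(s)\bigr)\,ds\\
&=1+i\xi t-2\operatorname{Leb}(D\cap[0,t])+O(t^2).
\end{aligned}
$$

The ratio $\operatorname{Leb}(D\cap[0,t])/t$ equals $2/3$ at $t=4^{-r}$ and $1/3$ at $t=4^{-r}/2$. So the limit (3) does not exist at $x=0$.

### 4.3. It always holds almost everywhere

In applications one wants (4) with the explicit function $q$, without first checking that the symbol exists. The next proposition supplies this. Part (a) is the existence statement of [1] under the continuity that its proof uses. Part (b) shows that no continuity is needed for (4).

Here the limit does have to be computed, and we use the classical Itô argument, for which no novelty is claimed. The last step is the argument of Wiener's local ergodic theorem [10].

**Proposition 4.** *Let $X$ be an Itô process with bounded differential characteristics, and fix $\xi$.*

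*(a) If $q(\cdot,\xi)$ is finely continuous, then $\lambda_t(x,\xi)\to q(x,\xi)$ for every $x$.*

*(b) If $\mu$ is an invariant law, then $\lambda_t(x,\xi)\to q(x,\xi)$ for $\mu$-almost every $x$. Hence, by Theorem 1, (4) holds with $q$ in place of $p$.*

*Proof.* We have $|w|\le g$, so $|q(\cdot,\xi)|\le k$ is bounded. Put $Z_t=e^{i\xi'(X_t-x)}$. Itô's formula [6, I.4.57] and (1) give $dZ=Z_-\,dU$, where

$$
U_t=i\xi'(B_t+M_t)-\tfrac12\int_0^t\xi'Q(X_s)\xi\,ds+\sum_{s\le t}w(\Delta X_s).
$$

The process $U_t+\int_0^tq(X_s,\xi)\,ds$ is the sum of $i\xi'M_t$ and the compensated sum of the $w(\Delta X_s)$, so it is a local martingale. Integrating $Z_-$ against it shows that $Z_t-1+\int_0^tZ_s\,q(X_s,\xi)\,ds$ is a local martingale. The latter is bounded on bounded time intervals, so it has mean zero. With $G(x)=e^{i\xi'x}q(x,\xi)$, this says

$$
e^{i\xi'x}\lambda_t(x,\xi)=\mathbb E^x\Bigl(\frac1t\int_0^tG(X_s)\,ds\Bigr).
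$$

Let $A_u$ be the event that $\frac1t\int_u^{u+t}G(X_s)\,ds\to G(X_u)$ as $t\downarrow0$. By bounded convergence, $\lambda_t(x,\xi)\to q(x,\xi)$ whenever $\mathbb P^x(A_0)=1$. This proves (a).

For (b), let $\mathbb P^\mu=\int\mathbb P^x\,\mu(dx)$. The set $\{(u,\omega):\omega\in A_u\}$ is measurable, since the limit may be taken along rational $t$. By Lebesgue's differentiation theorem, each $\omega$ lies in $A_u$ for almost every $u$. By Fubini's theorem, $\mathbb P^\mu(A_u)=1$ for some $u$. The Markov property and invariance give $\mathbb P^\mu(A_u)=\int\mathbb P^x(A_0)\,\mu(dx)$. Hence $\mathbb P^x(A_0)=1$ for $\mu$-almost every $x$. ∎
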